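\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\overline{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\AVaR}{AVaR}

\title{The three types of large deviations and\\ Cram\'er's theorem for max-stable risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the large deviation limits of the sample means $X_n$ of integrable i.i.d.\ random vectors. The measures $\PP(X_n\in\cdot)/p_n$ have a non-trivial tight limit for some $p_n\to0$ if and only if the summands have an exponential moment, are regularly varying, or have a star-shaped limit shape, which is computed from the law of one summand. No regularity of the tails or of $(p_n)$ is assumed. As a consequence, we answer a question of Kupper and Zapata. The rate function of any tight max-stable limit of law-invariant monetary risk measures of $X_n$ is trivial, or a monotone function of the Cram\'er transform, or a monotone function of the gauge of the limit shape. The main tool is a two-sided estimate for subexponentially small probabilities, which holds for every integrable law and loses only constant factors. For general normalizations, and without moment assumptions, the only limits are star-shaped sets and ellipsoids surrounded by a power law.
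\end{abstract}

\section{Introduction}
The oldest problem of large deviations theory is to describe how unlikely it is that a sample mean stays away from its expectation. Let $\xi,\xi_1,\xi_2,\ldots$ be centered i.i.d.\ random vectors in $\R^d$, and set $S_n:=\xi_1+\dots+\xi_n$ and $X_n:=S_n/n$. If $|\xi|$ has an exponential moment, then by Cram\'er's theorem \cite{cramer,DZ} the probability of finding $X_n$ near $x$ is roughly $e^{-n\Lambda^*(x)}$, where
\[
\Lambda^*(x):=\sup_{\theta\in\R^d}\big\{\theta\cdot x-\log\E[e^{\theta\cdot\xi}]\big\}.
\]
If $\xi$ is regularly varying, then $\PP(X_n\in\cdot)/(n\PP(|\xi|>n))$ converges to a homogeneous measure; see S.~V.~Nagaev \cite{SVN} and Hult, Lindskog, Mikosch and Samorodnitsky \cite{HLMS}. Weibull and lognormal type tails lie in between. On the line, they were studied by A.~V.~Nagaev \cite{AVN}, Denisov, Dieker and Shneer \cite{DDS} and Lehtomaa \cite{lehtomaa}, among many others. Multivariate results are due to H\"agele and Lehtomaa \cite{HL} and, very recently, to Gantert, Prochno and Tuchel \cite{GPT}. These theorems start from a class of tails and derive a limit. They do not tell which other limits may exist.

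The same issue arises in risk analysis. F\"ollmer and Knispel \cite{FK} and Lacker \cite{lacker} obtained large deviation results for risk measures other than the entropic one. Kupper and Zapata \cite{KZ} identified \emph{max-stability}, $\phi(f\vee f')=\phi(f)\vee\phi(f')$, as the property of a monetary risk measure $\phi$ which makes the large deviation principle equivalent to the \emph{Laplace Principle} (LP)
\begin{equation}\label{eq:LP}
\phi(f)=\sup_{x}\{f(x)-I(x)\}\quad\text{for all } f\in C_b(\R^d);
\end{equation}
see also \cite{zapata}. At the end of \cite{KZ}, they ask for the rate functions $I$ which belong to i.i.d.\ sample means, both for asymptotic shortfall risk measures and for general max-stable ones. Such a risk measure may respond to probabilities of any order, and may separate probabilities whose logarithms are asymptotically equal. The question therefore cannot be settled by logarithmic asymptotics at a prescribed speed.

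In this article, we solve both problems. For an arbitrary sequence $p_n\to0$, consider
\[
\nu_n:=\PP(X_n\in\cdot)/p_n .
\]
We write $\nu_n\to(C,\nu)$ if $\nu_n$ explodes at every point of a compact set $C$ and converges to a measure $\nu$ away from $C$. The pair $(\{0\},0)$ is the trivial limit. We show in Theorem~\ref{thm:tri} that a non-trivial limit exists exactly in the following three mutually exclusive cases.
\begin{itemize}
\item[(I)] $|\xi|$ has an exponential moment. Then $\nu=0$, and $C$ is a sublevel set of $\Lambda^*$ or the convex hull of the support of $\xi$.
\item[(II)] $\xi$ has a \emph{limit shape} $C_\xi$. Then $\nu=0$, and $C$ is a dilate of $C_\xi$.
\item[(III)] $\xi$ is regularly varying. Then $C=\{0\}$, and $\nu$ is a multiple of the tail measure of $\xi$.
\end{itemize}
Condition (II) involves only the law of one summand. A jump $y$ is assigned the cost
\[
\log\frac1{|y|\,\PP(|\xi-y|\le\eps|y|)},
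\]
and $C_\xi$ is the asymptotic shape of the set of all sums of jumps with a given large total cost. The limit shapes are precisely the compact star-shaped sets of radius one.

We then consider limits $\phi(f)=\lim_n\rho_n(f(X_n))$ of arbitrary law-invariant monetary risk measures $\rho_n$, convex or not. By Theorem~\ref{thm:exist}, a non-trivial tight limit exists only for the same three types. Theorem~\ref{thm:cramer} is Cram\'er's theorem in this generality. If $\phi$ satisfies the LP, then under either of the two tightness conditions of \cite{KZ},
\[
I=h\circ\Lambda^*\ \text{ in case (I)},\qquad I=h\circ(\text{gauge of }C_\xi)\ \text{ in case (II)},
\]
for a non-decreasing function $h$. For every other law, $I$ is constant off the origin. Thus the law of $\xi$ fixes the level sets of the rate function, and the risk measure can only relabel them. For asymptotic shortfall risk measures, we compute $h$ explicitly.

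The proofs rest on Theorem~\ref{thm:formula}, which estimates the subexponentially small probabilities of $X_n$ by the cost above, for every integrable law. Distribution-free tail estimates go back to Hitczenko and Montgomery-Smith \cite{HM} and Klass and Nowicki \cite{KN}. They locate quantiles up to a multiplicative constant, whereas we need an arbitrarily small error in space together with a bounded error factor in the probability. Star-shaped limit sets are known for large samples of a \emph{single} random vector from Davis, Mulrow and Resnick \cite{DMR} and Kinoshita and Resnick \cite{KR}, and Pritchard \cite{pritchard} related them to large deviations. That several big jumps can cooperate for multivariate Weibull tails is the main finding of \cite{GPT}.

The paper is organized as follows. Section~\ref{sec:formula} contains the basic estimate, and Section~\ref{sec:tri} the classification. In Section~\ref{sec:risk}, we turn to risk measures. Section~\ref{sec:norm} treats general normalizations of $S_n$. In Section~\ref{sec:short}, we discuss asymptotic shortfall risk measures and give examples.

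\section{Large deviations below the exponential scale}\label{sec:formula}
We work on a standard atomless probability space. Except in Section~\ref{sec:norm}, we assume that $0<\E|\xi|<\infty$ and $\E\xi=0$. We write $\F(u):=\PP(|\xi|>u)$ and $V_n:=|\xi_1|+\dots+|\xi_n|$, and we often use that $u\F(u)\to0$ and $\max_{l\le n}\E|S_l|=o(n)$. Further, $B_\delta(x)$ is the open ball, $C^\delta$ the closed $\delta$-neighborhood of $C$, and $d_H$ the Hausdorff distance.

\begin{definition}
Let $\eps\in(0,1/4]$. The \emph{cost} of a jump $y\in\R^d\setminus\{0\}$ is
\[
g_\eps(y):=1\vee\log\frac1{|y|\,\PP(|\xi-y|\le\eps|y|)}\in[1,\infty].
\]
A finite, possibly empty, family of jumps $(y_j)$ has cost $\sum_jg_\eps(y_j)$ and \emph{length} $\sum_j|y_j|$. We denote by $K_\eps(t,u)$ the set of the sums $\sum_jy_j$ of all families with cost at most $t$ and length at most $u$, and put $K_\eps(t):=K_\eps(t,\infty)$.
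\end{definition}
Notice that $g_\eps(y)\to\infty$ as $|y|\to\infty$. Moreover, $|y|\le\sum_v(v\cdot y)^+$, where $v$ runs through the $2d$ signed unit coordinate vectors. Hence,
\begin{equation}\label{eq:sub}
\text{a family of length $u$ has a subfamily whose sum has norm at least $u/(2d)$.}
\end{equation}

\begin{lemma}\label{lem:cost}
For every $\eps$ there exists $b>0$ such that $\E[e^{g_\eps(\xi)};|\xi|>u]\le b/u$ for all $u>0$.
\end{lemma}
\begin{proof}
The shell $\{u<|y|\le2u\}$ can be split into $N=N(d,\eps)$ Borel sets of diameter at most $\eps u$. On such a set $Q$, we have $e^{g_\eps}\le e+1/(u\PP(\xi\in Q))$. Summing over these sets and over the dyadic shells gives the bound $e\F(u)+2N/u\le(e\E|\xi|+2N)/u$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\eps\in(0,1/4]$ and $R\ge1$. There exist $M,c>0$, depending only on $\eps$, $R$ and the law of $\xi$, such that for all $n\ge M$ and $0\le t\le cn$:
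\begin{itemize}
\item[(i)] $\PP\big(\dist(S_n,K_\eps(t,u))>2\eps n,\ V_n\le u\big)\le Me^{-t}$ for every $u\in[0,\infty]$,
\item[(ii)] $\PP\big(|S_n-z|\le5R\eps n\big)\ge M^{-1}e^{-t}$ for every $z\in K_\eps(t,Rn)$.
\end{itemize}
\end{theorem}
\begin{proof}
We write $g=g_\eps$.

(i): Let $m:=16b/\eps$, and choose $L$ with $e^m\E[|\xi|;|\xi|>L]\le\eps/16$. Splitting at $|\xi|=m/\theta$ and using Lemma~\ref{lem:cost}, we get for every $\theta>0$
\begin{equation}\label{eq:mgf}
\E\big[e^{g(\xi)\wedge\theta|\xi|}-1;|\xi|>L\big]\le\theta e^m\E[|\xi|;|\xi|>L]+b\theta/m\le\theta\eps/8.
\end{equation}
Let $n>2L/\eps$. Call $\xi_i$ small if $|\xi_i|\le L$, large if $|\xi_i|>\eps n/2$, and medium otherwise. Since $|\E[\xi;|\xi|\le L]|\le\eps/16$, Hoeffding's inequality gives $c>0$ such that the sum of the small summands has norm at most $\eps n$, except with probability $2de^{-cn}$.

Order the medium summands by decreasing ratio $g(\xi_i)/|\xi_i|$, and delete the longest initial segment whose length is at most $\eps n$. Let $Z$ be the cost of the family formed by the remaining medium and all large summands. If $Z\le t$ and $V_n\le u$, then its sum lies in $K_\eps(t,u)$. By Markov's inequality, it suffices to bound $\E[e^Z]$ uniformly in $n$.

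Put $\theta_j:=2^j/(\eps n)$ for $j\ge1$, and
\[
W_0:=\sum_{\xi_i\text{ large}}g(\xi_i),\qquad W_j:=W_0+\sum_{\xi_i\text{ medium}}g(\xi_i)\wedge\theta_j|\xi_i|.
\]
If no medium summand remains, then $Z=W_0$. Otherwise, the deleted length $\Delta$ exceeds $\eps n/2$. Let $\theta$ be the largest ratio among the remaining medium summands. As $g\ge1$, we have $\theta\ge\theta_1$, so that $\theta_j/2<\theta\le\theta_j$ for some $j\ge1$. Then
\[
Z=W_0+\sum_{\xi_i\text{ medium}}g(\xi_i)\wedge\theta|\xi_i|-\theta\Delta\le W_j-2^j/4.
\]
By independence, Lemma~\ref{lem:cost} and \eqref{eq:mgf}, we have $\E[e^{W_0}]\le e^{2b/\eps}$ and $\E[e^{W_j}]\le e^{2b/\eps+2^j/8}$. Therefore $\E[e^Z]\le e^{2b/\eps}\big(1+\sum_{j\ge1}e^{-2^j/8}\big)$.

(ii): For a jump $y$, let $l=l(y):=\lfloor|y|/R\rfloor$. Choose $L'\ge R$ such that for all $|y|\ge L'$,
\[
g(y)\ge\eps^{-1}\log(4R)\quad\text{and}\quad\PP\Big(|S_{l-1}|\le\eps|y|,\ \max_{i<l}|\xi_i|\le|y|/2\Big)\ge\frac12 .
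\]
Among $l$ summands, let one be within $\eps|y|$ of $y$, and let the others behave as in the last event. The $l$ possible positions give disjoint events, and $l\ge|y|/(2R)$. Hence,
\begin{equation}\label{eq:block}
\PP\big(|S_l-y|\le2\eps|y|\big)\ge\frac l2\,\PP(|\xi-y|\le\eps|y|)\ge\frac{e^{-g(y)}}{4R}.
\end{equation}
We may assume that $c\le\eps/L'$. Take a family with sum $z$, cost at most $t$ and length at most $Rn$. It has at most $t$ members, so those shorter than $L'$ have total length at most $\eps n$. Discard them. Of the $k$ remaining jumps, discard the $\lfloor\eps k\rfloor$ shortest. This removes a length of at most $\eps Rn$ and a cost of at least $(k-1/\eps)\log(4R)$.

To the jumps $y$ which are left, assign disjoint blocks of $l(y)$ indices in $\{1,\dots,n\}$. This is possible because their length is at most $Rn$. Apply \eqref{eq:block} to every block. For large $n$, the sum over the unused indices has norm at most $\eps n$ with probability at least $1/2$. Thus $|S_n-z|\le(2\eps+3R\eps)n\le5R\eps n$ with probability at least
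\[
\tfrac12(4R)^{-k}e^{-t}(4R)^{k-1/\eps}=\tfrac12(4R)^{-1/\eps}e^{-t}.\qedhere
\]
\end{proof}

\section{The three types of limits}\label{sec:tri}
The following notion extends the convergence used in the theory of regular variation (see \cite{LRR}), in that the excluded set is a part of the limit.

\begin{definition}
Let $C\subset\R^d$ be compact, and let $\nu$ be a Borel measure on $\R^d\setminus C$ which is finite outside every neighborhood of $C$. For finite measures $\nu_n$, we write $\nu_n\to(C,\nu)$ if $\nu_n(U)\to\infty$ for every open set $U$ which meets $C$, and $\int f\,{\rm d}\nu_n\to\int f\,{\rm d}\nu$ for every $f\in C_b(\R^d)$ which vanishes on a neighborhood of $C$.
\end{definition}

\begin{definition}
We say that $\xi$ is of
\begin{itemize}
\item \emph{type I} if $\E[e^{\theta|\xi|}]<\infty$ for some $\theta>0$;
\item \emph{type II} if it is not of type I, and there are a compact set $C_\xi$ with $\max_{x\in C_\xi}|x|=1$ and a non-decreasing function $T\colon(0,\infty)\to[0,\infty)$ such that
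\[
\lim_{u\to\infty}\big(T(\kappa u)-T(u)\big)=\infty\ \text{ for all }\kappa>1,\qquad
\lim_{\eps\downarrow0}\limsup_{u\to\infty}d_H\Big(\frac{K_\eps(T(u))}u,C_\xi\Big)=0;
\]
\item \emph{type III} if it is regularly varying, that is, $\PP(\xi/u\in\cdot)/\F(u)\to(\{0\},\nu_\xi)$ as $u\to\infty$ for some $\nu_\xi\ne0$.
\end{itemize}
\end{definition}
We call $C_\xi$ the \emph{limit shape} of $\xi$. It is unique. Indeed, the sets $K_\eps(t)$ are nested, so two limit shapes $C,C'$ satisfy $C\subset\kappa C'$ or $\kappa C'\subset C$ for every $\kappa>1$. The radii exclude the second alternative. Hence $C\subset C'$, and $C=C'$ by symmetry.

We recall two classical results. For type I, $(X_n)$ satisfies the large deviation principle with speed $n$ and rate function $\Lambda^*$; see \cite[Corollary 6.1.6]{DZ}. This function is convex, has compact sublevel sets, and vanishes only at $0$. In particular, $\{\Lambda^*\le\lambda\}$ is the closure of $\{\Lambda^*<\lambda\}$ for $0<\lambda<\infty$. Let $D$ denote the closed convex hull of the support of $\xi$. Its relative interior contains $0$, and $\Lambda^*$ is finite there. For type III, the measure $\nu_\xi$ is homogeneous of negative degree, hence atomless, and by \cite[Section 2]{HLMS},
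\begin{equation}\label{eq:HLMS}
\PP(X_n\in\cdot)/(n\F(n))\to(\{0\},\nu_\xi).
\end{equation}
From now on, $\nu_n:=\PP(X_n\in\cdot)/p_n$, where $p_n\in(0,1]$. Finitely many $p_n$ can always be changed. The counterpart of these two results for type II reads as follows.

\begin{proposition}\label{prop:II}
Suppose that $\xi$ is of type II. If $\lambda>0$ and $p_n=e^{-T(\lambda n)}$, then $\nu_n\to(\lambda C_\xi,0)$.
\end{proposition}
\begin{proof}
We first check that $T(u)=o(u)$. Fix $\eps$ such that $K_\eps(T(u))\subset B_{2u}(0)$ for large $u$, and let $\beta>0$. Since $\xi$ is not of type I, Lemma~\ref{lem:cost} yields $y$ with $g_\eps(y)\le\beta|y|$. The point $\lfloor t/g_\eps(y)\rfloor y$ of $K_\eps(t)$ has norm at least $t/\beta-|y|$. Thus $\limsup_uT(u)/u\le2\beta$.

Let $R:=1\vee4d\lambda$ and $\delta\in(0,\lambda)$. Choose $\kappa>1$ and $\eps\le\delta/(5R)$ such that, for large $n$, both sets $K_\eps(T(\kappa^{\pm1}\lambda n))/n$ are within Hausdorff distance $\delta$ of $\lambda C_\xi$. By Theorem~\ref{thm:formula}(i),
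\[
\PP\big(X_n\notin(\lambda C_\xi)^{2\delta}\big)\le Me^{-T(\kappa\lambda n)}=o(p_n).
\]
By \eqref{eq:sub}, every family of cost at most $T(\lambda n/\kappa)$ has length at most $Rn$. Hence, for $x\in\lambda C_\xi$, Theorem~\ref{thm:formula}(ii) gives $\nu_n(B_{3\delta}(x))\ge M^{-1}e^{T(\lambda n)-T(\lambda n/\kappa)}\to\infty$.
\end{proof}

We turn to the converse. A set is \emph{star-shaped} if it contains the segment $[0,x]$ for each of its points $x$. By independence and the law of large numbers, for $s\in(0,1)$, $x\in\R^d$ and $\delta>0$,
\begin{equation}\label{eq:add}
\PP\big(X_n\in B_{2\delta}(sx)\big)\ge\tfrac12\,\PP\big(X_{\lfloor sn\rfloor}\in B_\delta(x)\big)\quad\text{for large }n.
\end{equation}

\begin{lemma}\label{lem:star}
Let $x\ne0$, and suppose that $\liminf_n\nu_n(U)\ge1$ for every open $U\ni x$. Then $\limsup_n\nu_n(U')=\infty$ for every open set $U'$ which meets $[0,x]$.
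\end{lemma}
\begin{proof}
The assumption forces $p_n\to0$. So there are infinitely many $n$ with $p_n\le p_l$ for all $l\le n$. Along these $n$, \eqref{eq:add} gives $\liminf\nu_n(B_{2\delta}(sx))\ge1/2$ for all $s\in(0,1)$ and $\delta>0$. The set $U'$ contains arbitrarily many disjoint balls of this form.
\end{proof}

A risk measure only reveals whether a probability lies above or below a threshold. For that reason, we prove the converse under the following weak form of convergence.
\begin{itemize}
\item[(T1)] If $Q$ is compact, $U\supset Q$ is open and $\limsup_n\nu_n(Q)>1$, then $\liminf_n\nu_n(U)\ge1$.
\item[(T2)] $\limsup_n\nu_n(|x|>r)<\infty$ for some $r\ge1$.
\item[(T3)] $\liminf_n\nu_n(|x|>\eta)>0$ for some $\eta>0$.
\end{itemize}

\begin{proposition}\label{prop:main}
Suppose that $\xi$ is not of type I and that (T1)--(T3) hold. Then, for some $\lambda>0$, either $\xi$ is of type II and $\nu_n\to(\lambda C_\xi,0)$, where $C_\xi$ is star-shaped, or $\xi$ is of type III and $\nu_n\to(\{0\},\lambda\nu_\xi)$.
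\end{proposition}
\begin{proof}
By (T3), $p_n\to0$. Let $C$ be the set of all $x$ such that $\limsup_n\nu_n(U)=\infty$ for every open $U\ni x$. It is closed, contains $0$, and is bounded by (T2). By compactness and (T2),
\begin{equation}\label{eq:out}
\PP(X_n\notin C^\delta)=O(p_n)\quad\text{for every }\delta>0.
\end{equation}
By (T1), $\liminf_n\nu_n(U)\ge1$ for every open $U$ which meets $C$. Thus $C$ is star-shaped by Lemma~\ref{lem:star}. Every neighborhood of a point of $C\setminus\{0\}$ then contains arbitrarily many disjoint balls centered in $C$. Together with the law of large numbers at $0$, this gives
\begin{equation}\label{eq:in}
\nu_n(U)\to\infty\quad\text{for every open $U$ which meets }C.
\end{equation}

\emph{Case 1: $C\ne\{0\}$.} Put $t_n:=-\log p_n\to\infty$ and $\lambda:=\max_{x\in C}|x|$. For some signed coordinate vector $v$, we have $\E[e^{\theta v\cdot\xi}]=\infty$ for all $\theta>0$, so the Cram\'er transform of $v\cdot\xi$ vanishes on $[0,\infty)$. By Cram\'er's lower bound, which needs no moment assumption \cite[Theorem 2.2.3]{DZ}, $\PP(|X_n|>r)=e^{-o(n)}$. Hence $t_n=o(n)$ by (T2), and Theorem~\ref{thm:formula} applies.

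Next, for each $v$, the events
\[
\Big\{\sum_{i\le n}(v\cdot\xi_i)^+>(r+2\E|\xi|)n\Big\}\quad\text{and}\quad\Big\{\sum_{i\le n}(v\cdot\xi_i)^-\le2n\E|\xi|\Big\}
\]
are increasing in the independent variables $v\cdot\xi_i$. They are therefore positively correlated by Harris' inequality. The second has probability at least $1/2$, and together they imply $|X_n|>r$. With $R_0:=2d(r+2\E|\xi|)$, it follows that
\begin{equation}\label{eq:length}
\PP(V_n>R_0n)\le4d\,\PP(|X_n|>r)=O(p_n).
\end{equation}
We claim that for every $\eps\in(0,1/4]$:
\begin{itemize}
\item[(a)] for every $a\in\R$ and large $n$, every point of $C$ is within $4\eps$ of $K_\eps(t_n-a,R_0n)/n$;
\item[(b)] for every $R\ge1$ there is $a_0$ such that $K_\eps(t_n-a_0,Rn)\subset nC^{6R\eps}$ for large $n$.
\end{itemize}
By Theorem~\ref{thm:formula}(i) and \eqref{eq:length}, $X_n$ is farther than $2\eps$ from the set in (a) with probability $O(p_n)$. Comparing this with \eqref{eq:in} for the $\eps$-balls around a finite $\eps$-net of $C$ proves (a). If (b) fails at a large $n$, then Theorem~\ref{thm:formula}(ii) gives $\PP(X_n\notin C^\eps)\ge M^{-1}e^{a_0}p_n$. For large $a_0$, this contradicts \eqref{eq:out}.

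The sets $K_\eps(t,u)$ do not depend on $n$, which allows us to compare different sample sizes. We show that
\begin{equation}\label{eq:growth}
\inf_{l\ge\kappa n}t_l-t_n\to\infty\quad\text{for every }\kappa>1.
\end{equation}
First restrict $l$ to $[\kappa n,2\kappa n]$. If the claim fails, then along a subsequence $t_l\le t_n+a$ for some constant $a$, where $l/n\to\kappa'>1$. With $R:=2\kappa R_0$, we get
\[
K_\eps(t_l-a-a_0,R_0l)\subset K_\eps(t_n-a_0,Rn).
\]
By (a) and (b), $\kappa'C\subset C^{(4\kappa'+6R)\eps}$ for every $\eps$. This is impossible, as $C$ is compact and different from $\{0\}$. In particular, $t_{2n}\ge t_n$ for large $n$. Since every $l\ge\kappa n$ lies in $[\kappa2^jn,\kappa2^{j+1}n]$ for some $j\ge0$, \eqref{eq:growth} follows.

Apply (b) at $l=\lceil\kappa n\rceil$ with $\kappa$ close to $1$. By \eqref{eq:growth}, we obtain for all $\eps$ and $R$
\begin{equation}\label{eq:upper}
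K_\eps(t_n,Rn)\subset nC^{7R\eps}\quad\text{for large }n.
\end{equation}
We now remove the restriction on the length. Let $R:=R_0\vee(4d+4)\lambda$ and $7R\eps<\lambda$. For large $n$, all points of $K_\eps(t_n,Rn)$ have norm less than $2\lambda n$. If $|y|\ge4\lambda n$, then $l:=\lfloor|y|/(2\lambda)\rfloor\ge2n$ satisfies $2\lambda l\le|y|\le Rl$, and therefore $g_\eps(y)>t_l\ge t_n$. So all members of a family with cost at most $t_n$ are shorter than $4\lambda n$. If its length exceeded $Rn$, it would have a subfamily with length in $(4d\lambda n,Rn]$. By \eqref{eq:sub}, this would produce a point of $K_\eps(t_n,Rn)$ with norm greater than $2\lambda n$. Hence $K_\eps(t_n)=K_\eps(t_n,Rn)$, and (a) and \eqref{eq:upper} give
\begin{equation}\label{eq:shape}
\limsup_{n\to\infty}d_H\big(K_\eps(t_n)/n,C\big)\le7R\eps.
\end{equation}
Define $T(u):=\inf\{t_l\colon l\ge u/\lambda\}$. Let $\kappa>1$ and $n=\lceil u/\lambda\rceil$. By \eqref{eq:growth}, we have $T(\kappa u)-T(u)\to\infty$, and $t_{\lfloor n/\kappa\rfloor}\le T(u)\le t_n$ for large $u$. In view of \eqref{eq:shape}, $\xi$ is of type II with $C_\xi=C/\lambda$. Finally, $t_n\le T(\kappa\lambda n)$ for large $n$, so Proposition~\ref{prop:II} shows that $\PP(X_n\notin(\kappa C)^\delta)=o(p_n)$ for all $\kappa>1$ and $\delta>0$. Together with \eqref{eq:in}, this means that $\nu_n\to(C,0)$.

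\emph{Case 2: $C=\{0\}$.} Let $\tilde\nu_n:=n\PP(\xi/n\in\cdot)/p_n$. We first show that
\begin{equation}\label{eq:one}
\int f\,{\rm d}\nu_n-\int f\,{\rm d}\tilde\nu_n\to0
\end{equation}
for every bounded $1$-Lipschitz function $f$ which vanishes on some ball $B_{4\delta_0}(0)$. We use the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. For $\delta<\delta_0$, let $\tau$ be the first $l$ with $|S_l|>\delta n$. By \eqref{eq:out} and Ottaviani's inequality, $\PP(\tau\le n)=O(p_n)$. The number $N$ of indices $i\le n$ with $|\xi_i|>2\delta n$ vanishes on $\{\tau>n\}$. Hence,
\begin{equation}\label{eq:tail}
n\F(2\delta n)=O(p_n)\quad\text{and}\quad\E[N(N-1)]=O(p_n^2).
\end{equation}
By the strong Markov property, the event $\mathcal E:=\{\tau\le n,\ \max_{\tau\le l\le n}|S_l-S_\tau|>\delta n\}$ has probability $O(p_n^2)$. On $\{\tau\le n\}\setminus\mathcal E$, we have $|S_n-\xi_\tau|\le2\delta n$, and $|\xi_i|\le2\delta n$ for $i\ne\tau$. Consequently,
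\[
\Big|f(X_n)-\sum_{i\le n}f(\xi_i/n)\Big|\le2\delta1_{\{|X_n|>\delta_0\}}+\|f\|_\infty\big(2\cdot1_{\mathcal E}+N(N-1)\big).
\]
Taking expectations, dividing by $p_n$, and letting $n\to\infty$ and then $\delta\downarrow0$, we get \eqref{eq:one}.

By \eqref{eq:one} and (T3), $p_n=O(n\F(\eta n/2))$. As \eqref{eq:tail} holds for every $\delta>0$, it follows that $\F(u/2)=O(\F(u))$, and that $p_n/(n\F(n))$ is bounded away from $0$ and $\infty$. The sequences $(\nu_n)$ and $(\tilde\nu_n)$ are vaguely relatively compact on $\R^d\setminus\{0\}$, and have the same set $\mathcal N$ of limit points. By (T1), the portmanteau theorem and the regularity of Radon measures,
\begin{equation}\label{eq:thr}
\nu(A)>1\ \text{ implies }\ \nu'(A)\ge1\qquad\text{for all }\nu,\nu'\in\mathcal N\text{ and Borel sets }A.
\end{equation}

Since $0<n\F(n)\to0$, there are infinitely many $n$ with $n\F(n)\le l\F(l)$ for all $1\le l\le n$. For these, $\F(\delta n)\ge\F(n)/(2\delta)$ whenever $1/n\le\delta\le1$. So for small $\delta$, some $\nu\in\mathcal N$ gives mass greater than $1$ to $\{\delta\le|x|\le1\}$. By \eqref{eq:thr}, $\liminf_n\tilde\nu_n(\delta/2<|x|<2)\ge1$. Thus $\F(\delta n/2)\ge(1+c)\F(2n)$ for some $c>0$ and \emph{all} large $n$. By iteration,
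\begin{equation}\label{eq:decr}
\lim_{\kappa\to\infty}\liminf_{u\to\infty}\F(u)/\F(\kappa u)=\infty.
\end{equation}
Hence no mass of $\tilde\nu_n$ escapes to infinity, and every $\nu\in\mathcal N$ has infinite total mass.

Let $\nu\in\mathcal N$ and $\kappa>1$. For $l=\lceil\kappa n\rceil$, we have $\tilde\nu_l(A)=\frac{lp_n}{np_l}\tilde\nu_n(\frac lnA)$. Therefore $c_\kappa\nu(\kappa\,\cdot)\in\mathcal N$ for some constant $c_\kappa$, and $c_\kappa\to\infty$ by \eqref{eq:decr}. If $\nu$ had an atom at $x$, then \eqref{eq:thr} would give $\nu(\{x/\kappa\})\ge1$ for all large real $\kappa$, which is impossible. So all elements of $\mathcal N$ are atomless.

Let $\nu,\nu'\in\mathcal N$, and let $A$ be bounded away from $0$ with $\nu(A)>1$. If $\nu'(A)<\nu(A)$, choose $s\in(0,1]$ with $s\nu'(A)<1<s\nu(A)$. By Lyapunov's convexity theorem, some subset of $A$ has masses $s\nu(A)$ and $s\nu'(A)$, contradicting \eqref{eq:thr}. Thus $\nu'(A)\ge\nu(A)$, and equality holds by symmetry. As $\nu$ is infinite, every Borel set bounded away from $0$ is a proper difference of two such sets. Hence $\mathcal N=\{\nu\}$, and both $\tilde\nu_n$ and $\nu_n$ converge to $(\{0\},\nu)$.

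Finally, choose $s>0$ with $\nu(|x|=s)=0<\nu(|x|>s)$. Taking $n=\lceil u/s\rceil$, we see that $\xi$ is of type III with $\nu_\xi=\nu(s\,\cdot)/\nu(|x|>s)$. By homogeneity, $\nu$ is a multiple of $\nu_\xi$.
\end{proof}

This gives our first main result.

\begin{theorem}\label{thm:tri}
There exists a sequence $p_n\to0$ such that $\PP(X_n\in\cdot)/p_n$ has a limit $(C,\nu)\ne(\{0\},0)$ if and only if $\xi$ is of type I, II or III. The types are mutually exclusive, and the non-trivial limits are exactly the following, where $0<\lambda<\infty$:
\begin{itemize}
\item[(I)] $(\{\Lambda^*\le\lambda\},0)$, attained for $p_n=e^{-\lambda n}$, and also $(D,0)$ if $\xi$ is bounded;
\item[(II)] $(\lambda C_\xi,0)$, attained for $p_n=e^{-T(\lambda n)}$, where $C_\xi$ is star-shaped;
\item[(III)] $(\{0\},\lambda\nu_\xi)$, attained for $p_n=n\F(n)/\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\xi$ be of type I, and let $-\frac1n\log p_n\to\lambda\in[0,\infty]$ along a subsequence. By Cram\'er's theorem, the limit along it is trivial for $\lambda=0$, and is $(\{\Lambda^*\le\lambda\},0)$ for $0<\lambda<\infty$. For $\lambda=\infty$, the measures $\nu_n$ explode on $D$ and vanish outside $D$. This proves (I).

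Convergence to a non-trivial limit implies (T2) and (T3). It also implies (T1): if $U$ does not meet $C$, test with a continuous $f$ which has compact support in $U$ and satisfies $1_Q\le f\le1_U$. The statements for the other laws thus follow from Proposition~\ref{prop:main}, Proposition~\ref{prop:II} and \eqref{eq:HLMS}. Finally, $\PP(|X_n|>2)/\PP(|X_n|>1/2)$ tends to zero for type II, and to a positive number for type III. Neither type has an exponential moment.
\end{proof}

\section{Max-stable limits of law-invariant risk measures}\label{sec:risk}
A map $\rho\colon L^\infty\to\R$ is a \emph{monetary risk measure} if it is non-decreasing, $\rho(0)=0$, and $\rho(Z+m)=\rho(Z)+m$ for $m\in\R$. It is \emph{law-invariant} if $\rho(Z)$ depends only on the distribution of $Z$. Entropic and shortfall risk measures are of this kind, and so is the Average Value at Risk
\[
\AVaR_p(Z):=\inf_{m\in\R}\big\{m+\E[(Z-m)^+]/p\big\},\qquad p\in(0,1];
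\]
see \cite{FS}.

\begin{definition}
A function $\phi\colon C_b(\R^d)\to\R$ is an \emph{asymptotic risk measure} of $(X_n)$ if there are law-invariant monetary risk measures $\rho_n$ such that $\phi(f)=\lim_n\rho_n(f(X_n))$ for all $f$. It is \emph{tight} if $\phi(f_k)\to\phi(f)$ whenever $f_k\to f$ boundedly and locally uniformly. It is \emph{trivial} if $\phi(f)=f(0)$ for all $f$.
\end{definition}
If $p_n\to0$ and $\nu_n\to(C,\nu)$, then
\begin{equation}\label{eq:avar}
\lim_{n\to\infty}\AVaR_{p_n}(f(X_n))=\inf_{m>\max_Cf}\Big\{m+\int(f-m)^+\,{\rm d}\nu\Big\}.
\end{equation}
Indeed, $m+\int(f-m)^+\,{\rm d}\nu_n$ converges to the term in braces for $m>\max_Cf$, and to $\infty$ for $m<\max_Cf$. It is minimized in $[-\|f\|_\infty,\|f\|_\infty]$ and has slope at most one, so a finite grid of values $m$ suffices. We write $\chi_R(x):=(|x|-R)^+\wedge1$.

\begin{lemma}\label{lem:thr}
Let $\phi$ be an asymptotic risk measure and $0<\gamma<a$. There exist $p_n\in[0,1]$ such that for every Borel set $A$ and every $f\in C_b(\R^d)$:
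\begin{itemize}
\item[(i)] if $f\le a1_A$ and $\phi(f)>\gamma$, then $\PP(X_n\in A)$ is positive and at least $p_n$ for large $n$;
\item[(ii)] if $f\ge a1_A$ and $\phi(f)<\gamma$, then $\PP(X_n\in A)\le p_n$ for large $n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi_n(p):=\rho_n(a1_E)$ for an event $E$ of probability $p$. This function is well defined and non-decreasing, with $\psi_n(0)=0$ and $\psi_n(1)=a$. Set $p_n:=\inf\{p\colon\psi_n(p)>\gamma\}$. For large $n$, the value $\psi_n(\PP(X_n\in A))$ is greater than $\gamma$ in (i), and less than $\gamma$ in (ii).
\end{proof}

\begin{theorem}\label{thm:exist}
The sequence $(X_n)$ has a non-trivial tight asymptotic risk measure if and only if $\xi$ is of type I, II or III.
\end{theorem}
\begin{proof}
For these types, take a non-trivial limit from Theorem~\ref{thm:tri} and let $\phi$ be given by \eqref{eq:avar}. Then $\phi(\chi_0)>0=\chi_0(0)$. Moreover, $\phi(f+a\chi_R)\le\phi(f)+a\nu(|x|>R)$ for $a\ge0$ and $C\subset B_R(0)$, which implies tightness.

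Conversely, let $\phi$ be tight and non-trivial, and assume that $\xi$ is not of type I. Replacing $\rho_n(Z)$ by $-\rho_n(-Z)$ if necessary, we find $f$ with $f(0)=0<\phi(f)$. Then $f_0:=(f-\phi(f)/2)^+$ vanishes near $0$, and $\phi(f_0)>0$. Put $a:=\|f_0\|_\infty$. Choose a countable set $\mathcal G\subset C_b(\R^d)$ which, for every compact $Q$ and open $U\supset Q$, contains a function between $a1_Q$ and $a1_U$. Apply Lemma~\ref{lem:thr} with some $\gamma\in(0,\phi(f_0))$ outside $\phi(\mathcal G)$.

By tightness, $\phi(a\chi_R)<\gamma$ for some $R$, so that $\PP(|X_n|>R+1)\le p_n$ for large $n$. As $\xi$ is unbounded, $p_n>0$ for these $n$, and (T2) holds. The function $f_0$ gives (T3), and the choice of $\gamma$ gives (T1). Proposition~\ref{prop:main} completes the proof.
\end{proof}

For types I and II, we use a common notation. For $\lambda>0$, let
\[
q:=\Lambda^*,\quad\tau_n(\lambda):=\lambda n\quad\text{(type I)},\qquad
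q(x):=\inf\{s>0\colon x\in sC_\xi\},\quad\tau_n(\lambda):=T(\lambda n)\quad\text{(type II)},
\]
and set $\tau_n(0):=0$. For $0\le\lambda<\infty$, let $C_\lambda:=\{q\le\lambda\}$, and define the max-stable risk measure $\Phi_\lambda(f):=\max_{C_\lambda}f$. It is continuous in $\lambda$. By Theorem~\ref{thm:tri}, \eqref{eq:avar} and, for $\lambda=0$, the law of large numbers,
\begin{equation}\label{eq:Phi}
\AVaR_{\exp(-\tau_n(\lambda))}(f(X_n))\to\Phi_\lambda(f).
\end{equation}
Both sides are non-decreasing in $\lambda$, so the convergence is locally uniform in $\lambda$. Let $\mathcal H$ be the set of all non-decreasing left-continuous functions $h\colon[0,\infty]\to[0,\infty]$ with $h(0)=0$.

A \emph{rate function} is a lower semicontinuous function $I\colon\R^d\to[0,\infty]$. By \cite[Theorem 2.1]{KZ}, a max-stable monetary risk measure on $C_b(\R^d)$ which is continuous from above, in particular a tight one, satisfies the LP with a rate function that has compact sublevel sets. Below, we only need that
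\begin{equation}\label{eq:infty}
I_\infty:=\lim_{|x|\to\infty}I(x)\quad\text{exists in }[0,\infty].
\end{equation}
This holds under each of the conditions (A) and (B) of \cite[Theorem 4.1]{KZ}; see \cite[Lemma 4.2]{KZ}. The following is our second main result.

\begin{theorem}\label{thm:cramer}
Let $\phi$ be an asymptotic risk measure of $(X_n)$ which satisfies the LP \eqref{eq:LP} with rate function $I$.
\begin{itemize}
\item[(i)] If $\xi$ is of type I, then $I=h\circ\Lambda^*$ on $D$ for some $h\in\mathcal H$, and $I=\infty$ outside $D$.
\item[(ii)] If $\xi$ is of type II and \eqref{eq:infty} holds, then $I=h\circ q$ for some $h\in\mathcal H$.
\item[(iii)] If $\xi$ is of neither type and \eqref{eq:infty} holds, then $I(0)=0$ and $I=I_\infty$ on $\R^d\setminus\{0\}$.
\end{itemize}
Conversely, let $\xi$ be of type I or II, and let $h\in\mathcal H$ with $h(\infty)=\infty$. Then some asymptotic risk measure, with convex $\rho_n$, satisfies the LP with rate function $h\circ q$.
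\end{theorem}
\begin{proof}
Since $\phi(0)=0$, we have $\inf I=0$. For $\beta>0$, let $p_n=p_n(\beta)$ be given by Lemma~\ref{lem:thr} with $a=\beta+1$ and $\gamma=1$. For open $U$ and closed $Q$, we claim that
\begin{align}
\inf_UI<\beta&\quad\text{implies}\quad\PP(X_n\in U)\ge p_n\text{ and }\PP(X_n\in U)>0\text{ for large }n,\label{eq:c1}\\
\inf_QI>\beta&\quad\text{implies}\quad\PP(X_n\in Q)\le p_n\text{ for large }n.\label{eq:c2}
\end{align}
For \eqref{eq:c1}, take a continuous $0\le f\le a1_U$ which equals $a$ at a point where $I<\beta$. Then $\phi(f)>1$. For \eqref{eq:c2}, let $\beta<\beta'<\inf_QI$, and take a continuous $f$ with values in $[0,a]$ which equals $a$ on $Q$ and $0$ on $\{I\le\beta'\}$. Then $\phi(f)\le(a-\beta')^+<1$.

Next, $I(sx)\le I(x)$ for all $s\in[0,1]$, and in particular $I(0)=0$. Otherwise, choose $I(x)<\beta<I(sx)$ and a closed ball $Q$ around $sx$ with $\inf_QI>\beta$. By \eqref{eq:c1}, \eqref{eq:add} and \eqref{eq:c2}, we have $0<\PP(X_n\in Q)\le p_n$ for large $n$. In view of \eqref{eq:c1}, this contradicts Lemma~\ref{lem:star}.

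(i): Since $X_n\in D$, \eqref{eq:c1} shows that $I=\infty$ outside $D$. Suppose that $I(x)<I(y)$. By \eqref{eq:c1} and \eqref{eq:c2}, there is a closed ball $Q$ around $y$ such that, for every open $U\ni x$, we have $\PP(X_n\in Q)\le\PP(X_n\in U)$ for large $n$. Cram\'er's theorem gives $\Lambda^*(x)\le\Lambda^*(y)$. Define $h\in\mathcal H$ by $h(0):=0$ and $h(\lambda):=\sup\{I(y)\colon\Lambda^*(y)<\lambda\}$. We have just shown that $h\circ\Lambda^*\le I$. For $x\in D\setminus\{0\}$ and $s\in(0,1)$, it holds that $\Lambda^*(sx)<\Lambda^*(x)$. By lower semicontinuity, $I(x)\le\liminf_{s\uparrow1}I(sx)\le h(\Lambda^*(x))$.

(ii) and (iii): By the monotonicity along rays, $I\le I_\infty$. Let $\beta\in(0,I_\infty)$ be different from the countably many infima of $I$ over open balls with rational center and radius. Then $\inf_UI<\beta$ for every open $U$ which meets $\{I\le\beta\}$. Suppose that $\{I\le\beta\}\ne\{0\}$. By \eqref{eq:infty} and \eqref{eq:c2}, $p_n>0$ for large $n$, and (T2) holds. By \eqref{eq:c1}, (T3) holds. If $Q$ is compact and $\limsup_n\nu_n(Q)>1$, then $Q$ meets $\{I\le\beta\}$ by \eqref{eq:c2}. So (T1) follows from \eqref{eq:c1}.

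By Proposition~\ref{prop:main}, $\nu_n\to(C,\nu)$ with an atomless $\nu$. Hence \eqref{eq:c1} gives $\{I\le\beta\}\subset C$, and \eqref{eq:c2} gives the reverse inclusion. As $C\ne\{0\}$, we conclude that $\xi$ is of type II and that $\{I\le\beta\}$ is a dilate of $C_\xi$. This proves (iii).

For type II, by taking intersections, we find for every $\beta\in[0,I_\infty)$ a number $\lambda(\beta)\in[0,\infty)$ with $\{I\le\beta\}=\{q\le\lambda(\beta)\}$. Choose $x_0\in C_\xi$ with $|x_0|=1$, so that $q(x_0)=1$. Set $h(s):=I(sx_0)$ and $h(\infty):=I_\infty$. Then $h\in\mathcal H$. The functions $I$ and $h\circ q$ are bounded by $I_\infty$ and have the same sublevel sets below $I_\infty$, so they coincide.

As for the converse, define
\[
\rho_n(Z):=\sup_{0\le\lambda<\infty}\big\{\AVaR_{\exp(-\tau_n(\lambda))}(Z)-h(\lambda)\big\}.
\]
For $Z=f(X_n)$, only the bounded set $\{h\le2\|f\|_\infty\}$ matters. By \eqref{eq:Phi}, $\rho_n(f(X_n))$ converges to $\sup_\lambda\{\Phi_\lambda(f)-h(\lambda)\}=\sup_x\{f(x)-h(q(x))\}$.
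\end{proof}

For types I and II, convex limits which are not max-stable are still functions of the max-stable risk measures $\Phi_\lambda$.

\begin{proposition}
Let $\xi$ be of type I or II, and let $\phi$ be a tight asymptotic risk measure with convex $\rho_n$. If $\Phi_\lambda(f)\le\Phi_\lambda(f')$ for all $\lambda\ge0$, then $\phi(f)\le\phi(f')$.
\end{proposition}
\begin{proof}
Let $f_R:=f'+(\|f\|_\infty+\|f'\|_\infty)\chi_R$. The union of the sets $C_\lambda$ is unbounded or dense in $D$. In both cases, $\sup_\lambda\Phi_\lambda(f_R)\ge\sup_Df$. Given $\delta>0$, we can thus choose $0=\lambda_0<\dots<\lambda_k$ such that $\Phi_{\lambda_{j+1}}(f)\le\Phi_{\lambda_j}(f_R)+\delta$ for $j<k$, and $\sup_Df\le\Phi_{\lambda_k}(f_R)+\delta$. By \eqref{eq:Phi} and monotonicity in $p$, for large $n$,
\[
\AVaR_p(f(X_n))\le\AVaR_p(f_R(X_n)+2\delta)\quad\text{for all }p\in(0,1].
\]
Every law-invariant convex risk measure is a supremum of penalized mixtures of the $\AVaR_p$; see \cite{JST} and \cite[Section 4.5]{FS}. Hence $\phi(f)\le\phi(f_R)+2\delta$. Now let $\delta\downarrow0$ and $R\to\infty$.
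\end{proof}

\section{General normalizations}\label{sec:norm}
In this section, $\xi$ is any non-constant random vector, with no moment assumption. By L\'evy's theorem, the weak limits of $(S_n-b_n)/a_n$ are the stable laws. The next result is its analogue for rare events.

\begin{theorem}\label{thm:norm}
Let $a_n\to\infty$ with $a_{n+1}/a_n\to1$, and let $b_n\in\R^d$ be such that $Y_n:=(S_n-b_n)/a_n\to0$ in probability. Suppose that $p_n\to0$ and $\PP(Y_n\in\cdot)/p_n\to(C,\nu)$. Then $C$ is star-shaped. If $\nu\ne0$, then $C$ is a centered, possibly degenerate, ellipsoid, and there exists $\alpha>0$ such that
\[
\nu(\kappa A)=\kappa^{-\alpha}\nu(A)\quad\text{for all $\kappa\ge1$ and Borel sets }A\subset\R^d\setminus C.
\]
\end{theorem}
\begin{proof}
Let $n(u):=\min\{n\colon a_n\ge u\}$, $Z_u:=(S_{n(u)}-b_{n(u)})/u$ and $\pi(u):=p_{n(u)}$. The function $n(u)$ is non-decreasing, and $a_{n(u)}/u\to1$. Thus $Z_u\to0$ in probability and $\PP(Z_u\in\cdot)/\pi(u)\to(C,\nu)$. For $s\in(0,1)$, the vector $Z_u-sZ_{su}$ is independent of $Z_{su}$ and tends to $0$ in probability. Hence,
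\begin{equation}\label{eq:add2}
\PP\big(Z_u\in B_{2\delta}(sx)\big)\ge\tfrac12\,\PP\big(Z_{su}\in B_\delta(x)\big)\quad\text{for large }u.
\end{equation}
Since $\pi(u)\le\pi(su)$ for arbitrarily large $u$, the set $C$ is star-shaped.

Suppose that $\nu\ne0$. Fix $x\notin C$ in the support of $\nu$, and $s\in(0,1)$ with $sx\notin C$. There are constants $u_0,R,M$ and $m>0$ such that
\begin{equation}\label{eq:poly}
\pi(su)\le s^{-m}\pi(u)\quad\text{and}\quad n(u)\F(Ru)\le M\pi(u)\qquad\text{for }u\ge u_0.
\end{equation}
The first bound follows from \eqref{eq:add2}. For the second, let $C\subset B_r(0)$, and let $\xi',\xi_i'$ be independent copies of $\xi$. By L\'evy's inequality, $\PP(\max_{i\le n(u)}|\xi_i-\xi_i'|>2ru)\le4\PP(|Z_u|>r)=O(\pi(u))$. Moreover, $\PP(|\xi-\xi'|>2ru)\ge\F(4ru)/2$ for large $u$.

The characteristic function $\varphi$ of a non-constant coordinate of $\xi$ satisfies $|\varphi(\theta)|\le1-c\theta^2$ near $0$, and $|\varphi(1/u)|^{n(u)}\to1$. So $n(u)=o(u^2)$. Let $\mathcal U$ be the unbounded set of those points of the sequence $(u_0s^{-k})_{k\ge0}$ at which $n(u)/u^2$ attains a new minimum along that sequence. Then $n(v)\ge s^2(v/u)^2n(u)$ for $u\in\mathcal U$ and $u_0\le v\le u$.

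Fix $\kappa\ge1$, and let $v:=u/\kappa$, where $u\to\infty$ in $\mathcal U$. Write $n=n(v)$, $\pi=\pi(v)$ and $t=-\log\pi$. By \eqref{eq:poly} and the choice of $\mathcal U$, there are constants $c',M'>0$ such that $\pi\ge c'v^{-m}$ and
\begin{equation}\label{eq:peak}
n\F(R\delta v)\le M'\delta^{-m-2}\pi\qquad\text{whenever }\delta\in\{1,s,s^2,\ldots\}\text{ and }\delta v\ge u_0.
\end{equation}
We may thus take $\delta^{m+2}$ of order $\pi^{1/3}$. Then $\sigma:=R\delta$ satisfies $n\F(\sigma v)=O(\pi^{2/3})$ and $t\sigma\to0$. Call a summand big if its norm exceeds $\sigma v$. Two or more big summands occur with probability $o(\pi)$.

Let $G$ be distributed as $Z_v$ given that there is no big summand, and let $\Gamma$ be its covariance matrix. Up to a shift, $G$ is a sum of i.i.d.\ vectors bounded by $\sigma$, and $G\to0$ in probability. By Lindeberg's theorem, $\Gamma\to0$, and hence $\E G\to0$. For $0<t'\le t$ and fixed $\theta\in\R^d$,
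\[
\frac1{t'}\log\E\big[e^{t'\theta\cdot(G-\E G)}\big]=(1+O(t\sigma))\,\frac{t'}2\,\theta\cdot\Gamma\theta .
\]
Suppose that $t'\to\infty$ and $t'\Gamma\to\Sigma$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $G$ then satisfies the large deviation principle with speed $t'$ and rate function $J(x):=\sup_\theta\{\theta\cdot x-\frac12\theta\cdot\Sigma\theta\}$. If $t\|\Gamma\|\to\infty$ along a subsequence, the choice $t'=1/\|\Gamma\|$ would show that $\PP(|Z_v|>r)/\pi$ is unbounded. This is impossible. Hence every subsequence has a further subsequence along which $t\Gamma\to\Sigma$ for some $\Sigma$. Along it, $\PP(G\in\cdot)/\pi\to(E,0)$ for the ellipsoid $E:=\{J\le1\}$. In particular, $E\subset C$.

Let $f$ be a bounded Lipschitz function which vanishes on $E^{3\eta}$ for some $\eta>0$. Given exactly one big summand, $Z_v$ is that summand divided by $v$, plus an independent vector which can be coupled to lie within $\sigma$ of $G$. So the cases of no big summand, and of one big summand of norm at most $\eta v$, contribute $o(\pi)$ to $\E[f(Z_v)]$. A summand of norm greater than $\eta v$ occurs with probability $O(\pi)$ by \eqref{eq:peak}. As $G\to0$ in probability, we obtain
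\[
\E[f(Z_v)]=n\E[f(\xi/v)]+o(\pi)=O(\pi).
\]
Therefore $C=E$, and $n(v)\E[f(\xi/v)]/\pi(v)\to\int f\,{\rm d}\nu$ as $u\to\infty$ in $\mathcal U$.

Apply this once with $v=u$ to $f$, and once with $v=u/\kappa$ to $f(\cdot/\kappa)$. The two expectations agree. Hence $\int f(x/\kappa)\,\nu({\rm d}x)=c(\kappa)\int f\,{\rm d}\nu$, where $c(\kappa)$ does not depend on $f$. The function $c$ is multiplicative on $[1,\infty)$ with $c(1)=1$. By dominated convergence, it is continuous and vanishes at infinity. Thus $c(\kappa)=\kappa^{-\alpha}$ for some $\alpha>0$.
\end{proof}

\begin{remark}
In contrast to Theorem~\ref{thm:tri}, both parts of the limit can be non-trivial here. Let $\xi$ be real and symmetric with variance one and $\PP(\xi>u)\sim u^{-\alpha}$, where $\alpha>2$. Then $\PP(S_n>u)$ is asymptotic to the Gaussian tail plus $nu^{-\alpha}$, uniformly in $u\ge\sqrt n$; see \cite{SVN}. For $a_n=\sqrt{n\log n}$ and $p_n=na_n^{-\alpha}$, this gives $C=[-\sqrt{\alpha-2},\sqrt{\alpha-2}]$ and $\nu\ne0$.
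\end{remark}

\section{Rate functions of asymptotic shortfall risk measures}\label{sec:short}
Let $w_n$ be non-decreasing functions with $w_n(0)=0$ and generalized inverses $w_n^{-1}$. The upper and lower asymptotic shortfall risk measures of \cite{KZ} are the limit superior and the limit inferior of
\[
\inf\big\{m\in\R\colon\E[\exp(w_n(f(X_n)-m))]\le1\big\}.
\]
As in \cite[(6.1)]{KZ}, we assume that the upper and lower limits of $w_n^{-1}(t_n)$ do not change when a constant is added to a sequence $(t_n)$ in $[0,\infty]$. By \cite[Proposition 6.1]{KZ}, the minimal rate function of the upper risk measure is
\begin{equation}\label{eq:KZ}
\overline I(x)=\lim_{\delta\downarrow0}\liminf_{n\to\infty}w_n^{-1}\big(-\log\PP(X_n\in B_\delta(x))\big),
\end{equation}
and that of the lower one, $\underline I$, is given by the same formula with the limit superior. If the two risk measures agree on $C_b(\R^d)$ and satisfy the LP with \eqref{eq:infty}, then by Theorem~\ref{thm:cramer} the rate function is constant off the origin, unless $\xi$ is of type I or II. For these two types, it is explicit.

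\begin{proposition}\label{prop:short}
Let $\xi$ be of type I or II. If $0<q(x)<\infty$, then
\[
\overline I(x)=\sup_{0<\lambda<q(x)}\liminf_{n\to\infty}w_n^{-1}(\tau_n(\lambda)),\qquad
\underline I(x)=\sup_{0<\lambda<q(x)}\limsup_{n\to\infty}w_n^{-1}(\tau_n(\lambda)).
\]
If $q(x)=\infty$, both formulas hold with ``$\ge$''.
\end{proposition}
\begin{proof}
If $0<\lambda<q(x)$, then Theorem~\ref{thm:tri} gives $\PP(X_n\in B_\delta(x))\le e^{-\tau_n(\lambda)}$ for small $\delta$ and large $n$. If $q(x)<\infty$, then every ball $B_\delta(x)$ meets $C_\lambda$ for some $\lambda\in(0,q(x))$, and for this $\lambda$ the reverse inequality holds for large $n$. It remains to use \eqref{eq:KZ}.
\end{proof}

\begin{example}
Every compact star-shaped set $C$ with $\max_{x\in C}|x|=1$ is a limit shape. Let $\Theta$ be a random vector with support $C$, and let $W$ be independent of $\Theta$ with $\PP(W>u)=e^{-\log^2u}$ for $u\ge1$. Put $\xi:=W\Theta-\E[W\Theta]$, which is not of type I. Let $T(u):=\log^2u-\log u$ for $u\ge e$, and $T(u):=0$ for $u<e$. Fix $\eps$, and let $u$ be large.

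For $x\in C\setminus\{0\}$, the event $\{|\Theta-x|<\eps|x|/4,\ (1-\eps/4)u<W\le u\}$ implies $|\xi-ux|\le\eps u|x|$. Its probability is of larger order than $e^{-\log^2u}$. Hence $ux\in K_\eps(T(u))$.

Conversely, $g_\eps(y)\ge\log^2(|y|/2)-\log|y|$ for large $|y|$. So a family with cost at most $T(u)$ has at most $\log^2u$ members, none longer than $3u$, and at most one longer than $u^{0.9}$. If such a member $y$ were farther than $5\eps u$ from $uC$, then $|\xi-y|\le\eps|y|$ would force $W>(1+\eps)u$. This would give $g_\eps(y)\ge\log^2((1+\eps)u)-\log(3u)>T(u)$. Thus $\xi$ is of type II with $C_\xi=C$.

Now take $w_n(x):=T(nx)$ for $x\ge0$ and $w_n(x):=nx$ for $x<0$. Then $w_n^{-1}(t)=\frac1n\exp(1/2+\sqrt{1/4+t})$ for $t\ge0$, so the assumption on $(w_n)$ holds. Proposition~\ref{prop:short} gives $\overline I=\underline I=q$. In particular, the gauge of every such set $C$ is the rate function of an asymptotic shortfall risk measure of i.i.d.\ sample means.
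\end{example}

\begin{example}
Let $0<\alpha<1$, and suppose that $\xi/u$ satisfies the large deviation principle as $u\to\infty$ with speed $u^\alpha$. Assume that its rate function $j$ has compact sublevel sets and is finite at some $x\ne0$. Then $\xi$ is not of type I, $j$ is $\alpha$-homogeneous, and $g_\eps(y)\ge c|y|^\alpha$ for some $c>0$ independent of $\eps$.

A family of cost at most $u^\alpha$ thus has length at most $c^{-1/\alpha}u$. Its members shorter than $\delta u$ have total length at most $\delta^{1-\alpha}u/c$, and there are at most $\delta^{-\alpha}/c$ others. If $y/u\to x\ne0$, then all limit points of $g_\eps(y)/u^\alpha$ lie between $\min_{|x'-x|\le\eps|x|}j(x')$ and $j(x)$. Letting $u\to\infty$, $\delta\downarrow0$ and $\eps\downarrow0$, we see that $K_\eps(u^\alpha)/u$ approaches the closure $C'$ of
\[
\big\{x_1+\dots+x_k\colon k\ge1,\ j(x_1)+\dots+j(x_k)\le1\big\}.
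\]
With $r:=\max_{x\in C'}|x|$, the vector $\xi$ is of type II with $C_\xi=C'/r$ and $T(u)=(u/r)^\alpha$. This is the few-big-jumps mechanism, which was established for orthant probabilities in \cite{GPT}.
\end{example}

\begin{remark}
We close with the scope of the results. Law invariance is what ties a risk measure to the distribution of $X_n$, since \eqref{eq:LP} by itself defines a max-stable risk measure for every $I$ with $\inf I=0$. Condition \eqref{eq:infty} cannot be dropped from Theorem~\ref{thm:cramer}(iii). For a centered Pareto variable and $\rho_n=\operatorname{ess\,sup}$, the rate function is $0$ on the half-line $D$ and $\infty$ elsewhere. For laws without an exponential moment, we do not classify the rate functions which violate \eqref{eq:infty}.
\end{remark}

\end{document}
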